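\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\dx}{\de x}
\newcommand{\dt}{\de t}
\newcommand{\dxdt}{\dx\dt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[A short proof of a comparison principle for the PME]
{A short proof of the Avelin--Lukkari comparison principle for the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

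\begin{abstract}
We give an elementary proof of the comparison principle of Avelin and Lukkari for the porous medium equation in a space-time cylinder with a compact set removed. The proof consists of a truncation and an explicit choice of test function. It needs no dual problem, no approximation of the domain, and no earlier result about the equation. It also gives the version of the principle for general open sets.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative sub- and supersolutions of the porous medium equation (PME)
\begin{equation}\label{eq:pme}
  \partial_t u-\Delta u^m=0\,,\qquad m>1\,.
\end{equation}
The diffusion coefficient $mu^{m-1}$ depends on the unknown and is not bounded away from zero. Both features make it harder to compare two solutions than it is for the heat equation. Accounts of the general theory are given in \cite{DK} and \cite{V}.

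Comparison in space-time cylinders is classical. To reach other open sets, one would like to make the inequality on the boundary strict by adding a small constant to the supersolution, but \eqref{eq:pme} does not allow this. Avelin and Lukkari \cite[Theorem 3.1]{AL} nevertheless proved a comparison principle in $\Omega_T\setminus K$, where $\Omega_T$ is a cylinder and $K\subset\Omega_T$ is an arbitrary compact set. It says that a solution $u$ and a supersolution $v$ of finite energy satisfy $u\le v$, provided that this holds on $K$ and on the parabolic boundary, and that $v>0$ on $K$. Our aim is to give a short proof of this theorem.

The proof in \cite{AL} replaces $u$ by $u/(1+\eps)$ and covers the set where this function exceeds $v$ by finitely many cylinders. It then solves regularized backward problems in their union, and estimates the first and second derivatives of the dual solutions. Moring and Scheven \cite{MS} adapted the principle to the range $0<m<1$. Bj\"orn, Bj\"orn, Gianazza and Siljander \cite[Theorems 5.1 and 5.3]{BBGS} proved comparison principles in all bounded open sets. These require a strict inequality on the boundary, so they do not contain the result of \cite{AL}.

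We put the small constant in the test function instead of in the supersolution. Let $H_\delta$ be an approximation of the Heaviside function which vanishes on $(-\infty,\delta]$. Then $H_\delta(u-v)$ vanishes near $K$, so the shape of $K$ plays no role. If $v$ is bounded away from zero, testing with this function causes an error of order $\delta$. In general we first replace $v$ by $\max(v,\eps)$. Since
\[
  \max(v,\eps)=v+\eps-\min(v,\eps)\,,
\]
and likewise for the $m$th powers, the cost of the replacement is the Riesz measure of $\min(v,\eps)$. This measure vanishes near $K$, and its mass is locally of order $\eps$. In the limit we obtain the Kato type inequality
\[
  \partial_t(u-v)_+\le\Delta(u^m-v^m)_+
\]
in the whole cylinder, including $K$. An integration in time finishes the proof. The argument applies to subsolutions $u$, and requires no smoothness of $\Omega$.

The individual tools are known. Testing with an approximate sign of the difference, and using the Lipschitz dependence of the coefficient on the solution, is a classical method for nondegenerate equations; see Artola \cite{Ar} and Chipot and Rodrigues \cite{CR}. The closest instance we know of is the proof by Lindgren and Lindqvist \cite{LL} of a comparison principle for Trudinger's equation in cylinders, in which one of the functions has a positive lower bound. The use of convexity for the time derivative is due to Alt and Luckhaus \cite{AltL}. Kato type inequalities for degenerate equations were proved by doubling of variables by Otto \cite{O} and Carrillo \cite{C}, and measures created by truncation are familiar from the kinetic formulation \cite{CP}. The final integration in time is a variant of Oleinik's uniqueness argument, see \cite[Chapter 5]{V}. Our contribution is to combine the shifted test function with the truncation so that the inequality passes across $K$. Apart from basic facts on Sobolev functions and distributions, everything we use is proved below.

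Section \ref{sec:weak} contains the definitions and three standard lemmas. The comparison principle is proved in Section \ref{sec:comp}. In Section \ref{sec:gen} we deduce its variant for general open sets, \cite[Theorem 3.2]{AL}.

\section{Weak subsolutions and supersolutions}\label{sec:weak}

For an open set $\Omega\subset\R^n$ and $0<T<\infty$, we write $\Omega_T=\Omega\times(0,T)$ and $\partial_p\Omega_T=(\overline\Omega\times\{0\})\cup(\partial\Omega\times[0,T])$. The operators $\nabla$, $\dv$ and $\Delta$ act on the space variables, and differential inequalities are understood in the sense of distributions.

\begin{definition}
Let $E\subset\R^{n+1}$ be open. A function $v\ge0$ with $v^m,\nabla v^m\in L^2_{loc}(E)$ is a \emph{weak supersolution} in $E$ if
\[
  \int_E\big[-v\varphi_t+\nabla v^m\cdot\nabla\varphi\big]\dxdt\ge0
  \qquad\text{for all nonnegative }\varphi\in C_0^\infty(E)\,.
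\]
It is a \emph{weak subsolution} if the opposite inequality holds, and a \emph{weak solution} if both hold. It has \emph{finite energy} if $v^m,\nabla v^m\in L^2(E)$.
\end{definition}

For a weak supersolution $v$, the distribution $\partial_tv-\Delta v^m$ is nonnegative. It is therefore a Radon measure, called the \emph{Riesz measure} of $v$.

For each $\delta>0$, we fix a smooth function $H_\delta$ on $\R$ such that
\[
  H_\delta=0\ \text{ on }(-\infty,\delta]\,,\qquad
  H_\delta=1\ \text{ on }[2\delta,\infty)\,,\qquad
  0\le H_\delta'\le 2/\delta\,.
\]
The first lemma is a substitute for the chain rule in time.

\begin{lemma}\label{lem:chain}
Suppose that $\partial_tb\le\dv F+\mu$ in $E$, where $b\in L^1_{loc}(E)$, $F\in L^2_{loc}(E;\R^n)$, and $\mu\ge0$ is a Radon measure. Let $\Phi\in C^1(\R)$ be convex, with $0\le\Phi'\le1$ and $\nabla[\Phi'(b)]\in L^2_{loc}(E)$. Then, for all nonnegative $\varphi\in C_0^\infty(E)$,
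\[
  \int_E\big[-\Phi(b)\varphi_t+F\cdot\nabla(\Phi'(b)\varphi)\big]\dxdt\le\int_E\varphi\de\mu\,.
\]
\end{lemma}

\begin{proof}
Put $\eta=\Phi'(b)\varphi$, and write $f_h(x,t)=\frac1h\int_t^{t+h}f(x,s)\de s$. For small $h>0$, the function $\eta_h$ has compact support in $E$, $\partial_t\eta_h$ is bounded, $\nabla\eta_h\in L^2$, and $0\le\eta_h\le\varphi_h$. Testing with mollifications of $\eta_h$ gives
\[
  \int_E\big[-b\,\partial_t\eta_h+F\cdot\nabla\eta_h\big]\dxdt\le\int_E\varphi_h\de\mu\,.
\]
By the convexity of $\Phi$,
\begin{align*}
  -\int b\,\partial_t\eta_h\dxdt
  &=\int\varphi\,\Phi'(b)\,\frac{b(x,t)-b(x,t-h)}h\dxdt\\
  &\ge\int\varphi\,\frac{\Phi(b(x,t))-\Phi(b(x,t-h))}h\dxdt
  =-\int\Phi(b)\,\partial_t\varphi_h\dxdt\,.
\end{align*}
The claim follows as $h\to0$.
\end{proof}

\begin{lemma}\label{lem:trunc}
If $v$ is a weak supersolution in $E$ and $\eps>0$, then so is $\min(v,\eps)$.
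\end{lemma}

\begin{proof}
The functions $b=\eps-v$ and $f=\eps^m-v^m$ satisfy $\partial_tb\le\Delta f$. We apply Lemma \ref{lem:chain} with $\Phi(s)=\int_0^sH_\delta(\eps^m-(\eps-r)_+^m)\de r$, for which $\Phi'(b)=H_\delta(f)$. After dropping the nonnegative term $H_\delta'(f)|\nabla f|^2\varphi$, we have
\[
  \int_E\big[-\Phi(b)\varphi_t+H_\delta(f)\nabla f\cdot\nabla\varphi\big]\dxdt\le0\,.
\]
Letting $\delta\to0$ gives $\partial_tb_+\le\Delta f_+$. This is the claim, since $b_+=\eps-\min(v,\eps)$ and $f_+=\eps^m-\min(v,\eps)^m$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $\Omega\subset\R^n$ be open, and let $z\in L^1_{loc}(\Omega_T)$ and $w\in L^2(0,T;H^1_0(\Omega))$ be nonnegative. If $\partial_tz\le\Delta w$ in $\Omega_T$ and
\begin{equation}\label{eq:init}
  \esslim_{t\downarrow0}\int_\Omega z(x,t)\psi(x)\dx=0
  \qquad\text{for all nonnegative }\psi\in C_0^\infty(\Omega)\,,
\end{equation}
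then $w=0$ almost everywhere.
\end{lemma}

\begin{proof}
We test with $\psi(x)\theta(t)$, where $\theta(t)=H_\delta(t)H_\delta(T-t)$. Since $\theta'\le H_\delta'$,
\[
  \int_{\Omega_T}\theta\,\nabla w\cdot\nabla\psi\dxdt
  \le\frac2\delta\int_\delta^{2\delta}\!\!\int_\Omega z\psi\dxdt\,.
\]
Letting $\delta\to0$, we see that the nonnegative function $W=\int_0^Tw\dt\in H^1_0(\Omega)$ satisfies $\int_\Omega\nabla W\cdot\nabla\psi\dx\le0$. By density we may take $\psi=W$. Hence $W=0$, and so $w=0$.
\end{proof}

\section{The comparison principle}\label{sec:comp}

Given functions $u$ and $v$ in an open set $E\subset\R^{n+1}$, with $u$ finite everywhere, we set
\begin{equation}\label{eq:zw}
  z=(u-v)_+\,,\quad w=(u^m-v^m)_+\quad\text{in }E\,,\qquad z=w=0\quad\text{outside }E\,.
\end{equation}
The next lemma is the main step. Its point is that the support of the test function may meet $\partial E$.

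\begin{lemma}\label{lem:kato}
Let $u$ be a weak subsolution and $v$ a weak supersolution in $E$, both of finite energy. Let $\varphi\in C_0^\infty(\R^{n+1})$ be nonnegative, and assume that
\begin{equation}\label{eq:bdry}
  \limsup_{E\ni\xi\to\zeta}\,(u-v)(\xi)\le0
  \quad\text{and}\quad
  \liminf_{E\ni\xi\to\zeta}v(\xi)>0
\end{equation}
for all $\zeta\in\partial E\cap\supp\varphi$. Then
\begin{equation}\label{eq:kato}
  \int_E\big[-z\varphi_t+\nabla w\cdot\nabla\varphi\big]\dxdt\le0\,.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation.} By \eqref{eq:bdry} and compactness, there are $\eps_0>0$ and a compact set $S\subset E$ such that $v>\eps_0$ in $(E\cap\supp\varphi)\setminus S$. Fix a nonnegative $\psi\in C_0^\infty(E)$ with $\psi\ge\varphi$ on $S$.

Let $0<\eps<\eps_0$. By Lemma \ref{lem:trunc}, $v_\eps=\min(v,\eps)$ has a Riesz measure $\mu_\eps$ in $E$. This measure vanishes in the open set $(E\cap\{\varphi>0\})\setminus S$, where $v_\eps$ is constant. Therefore
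\begin{equation}\label{eq:mass}
  \int_E\varphi\de\mu_\eps\le\int_E\psi\de\mu_\eps
  =-\int_E\big[v_\eps\psi_t+v_\eps^m\Delta\psi\big]\dxdt\to0
  \quad\text{as }\eps\to0\,.
\end{equation}
The function $V=\max(v,\eps)$ satisfies $V=v+\eps-v_\eps$ and $V^m=v^m+\eps^m-v_\eps^m$, so that $\partial_tV-\Delta V^m\ge-\mu_\eps$. Consequently
\[
  \partial_tb\le\dv F+\mu_\eps\quad\text{in }E\,,\qquad\text{where }\ b=u-V\,,\quad F=\nabla(u^m-V^m)\,.
\]

\emph{Step 2: The test function.} Let $0<\delta<1$. Since $V\ge\eps$, we have $H_\delta(b)=H_\delta(\max(u,\eps)-V)$. Here $\max(u,\eps)$ and $V$ are Lipschitz functions of $u^m$ and $v^m$, so $\nabla[H_\delta(b)]\in L^2(E)$. This gradient vanishes outside the set $\{\delta<b<2\delta\}$. On that set, the chain rule gives
\[
  \nabla[H_\delta(b)]=\frac{H_\delta'(b)}{mu^{m-1}}\,\big(F-\lambda\nabla V^m\big)\,,
  \qquad\lambda=\Big(\frac uV\Big)^{m-1}-1\,,
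\]
with $u>\eps$ and $0\le\lambda\le(1+2\delta/\eps)^{m-1}-1$. Since $F\cdot(F-q)\ge-|q|^2/4$ for all $q\in\R^n$, it follows that
\begin{equation}\label{eq:error}
  F\cdot\nabla[H_\delta(b)]\ge-C\delta\,|\nabla v^m|^2\quad\text{a.e. in }E\,,\qquad C=C(m,\eps)\,.
\end{equation}

By \eqref{eq:bdry} and the inequality $b\le u-v$, the set $\{b\ge\delta\}\cap\supp\varphi$ has compact closure in $E$. Choose $\chi\in C_0^\infty(E)$ with $0\le\chi\le1$ and $\chi=1$ near this closure. We apply Lemma \ref{lem:chain} with $\Phi_\delta(s)=\int_0^sH_\delta(r)\de r$ and the test function $\chi\varphi$. The factor $\chi$ has no effect on the left hand side, because $\Phi_\delta$, $H_\delta$ and $H_\delta'$ vanish on $(-\infty,\delta]$. Using \eqref{eq:error}, we get
\begin{equation}\label{eq:main}
  \int_E\big[-\Phi_\delta(b)\varphi_t+H_\delta(b)F\cdot\nabla\varphi\big]\dxdt
  \le C\delta\int_E|\nabla v^m|^2\varphi\dxdt+\int_E\varphi\de\mu_\eps\,.
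\end{equation}

\emph{Step 3: The limit.} Let first $\delta\to0$ and then $\eps\to0$. The right hand side of \eqref{eq:main} tends to zero by \eqref{eq:mass}. On the left, $\Phi_\delta(b)\to(u-V)_+\to z$, and
\[
  H_\delta(b)F\to\mathbf 1_{\{u>V\}}\big(\nabla u^m-\mathbf 1_{\{v>\eps\}}\nabla v^m\big)
  \to\mathbf 1_{\{u>v\}}\nabla(u^m-v^m)=\nabla w
\]
almost everywhere, since $\nabla v^m=0$ a.e. on $\{v=0\}$. These functions are dominated by $u$ and $|\nabla u^m|+|\nabla v^m|$, respectively, and \eqref{eq:kato} follows.
\end{proof}

To combine this with Lemma \ref{lem:int}, we recall a fact about Sobolev functions. If $D\subset\R^n$ is open and $0\le f\in H^1(D)$ tends to zero at every point of $\partial D$, then $f\in H^1_0(D)$. Indeed, $f$ is a limit of functions $\rho\,(f-\delta)_+$ with $\rho\in C_0^\infty(\R^n)$, and these have compact support in $D$.

\begin{theorem}\label{thm:main}
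Let $\Omega\subset\R^n$ be open and bounded, and let $K\subset\Omega_T$ be compact. On $\Omega_T\cup\partial_p\Omega_T$, let $u$ be upper semicontinuous with values in $[0,\infty)$, and let $v$ be lower semicontinuous with values in $[0,\infty]$. Assume that $u$ is a weak subsolution and $v$ a weak supersolution in $\Omega_T\setminus K$, both of finite energy. If $v>0$ on $K$ and $u\le v$ on $K\cup\partial_p\Omega_T$, then $u\le v$ almost everywhere in $\Omega_T$.

If moreover $u$ is continuous in $\Omega_T\setminus K$, and $v$ agrees there with its $\essliminf$-regularization, then $u\le v$ everywhere in $\Omega_T$.
\end{theorem}

\begin{proof}
Let $E=\Omega_T\setminus K$ and $E_t=\{x:(x,t)\in E\}$. By semicontinuity, the functions $z$ and $w$ in \eqref{eq:zw} tend to zero at every point of $K\cup\partial_p\Omega_T$. Hence $z(\cdot,t)\to0$ uniformly as $t\to0$, and $w(\cdot,t)\in H^1_0(E_t)$ for a.e. $t$. In particular, $w\in L^2(0,T;H^1_0(\Omega))$, and $\nabla w=0$ a.e. outside $E$. Semicontinuity also gives \eqref{eq:bdry} at all points of $\partial E\cap\Omega_T\subset K$. Thus $\partial_tz\le\Delta w$ in $\Omega_T$ by Lemma \ref{lem:kato}, and $w=0$ a.e. by Lemma \ref{lem:int}. The last assertion follows by taking the $\essliminf$ on both sides of $u\le v$.
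\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{AL}. Two comments on the wording of that result are in order. First, its statement in the arXiv version calls $u$ a supersolution in $\Omega_T\setminus K$. This is a misprint for solution, which is what the proof there uses. For two supersolutions the claim fails: take $K=\emptyset$, $v=0$, and $u=t(1-|x|^2)^{1/m}$ in the unit ball. Second, a conclusion at every point must refer to the regularized representative of $v$, since lowering $v$ at one point of $\Omega_T\setminus K$ preserves all the other hypotheses.
\end{remark}

\begin{remark}
The proof gives two further statements.
\begin{enumerate}
\item The inequality on $\partial_p\Omega_T$ was used only to obtain \eqref{eq:init} and $w\in L^2(0,T;H^1_0(\Omega))$. It may therefore be assumed in this weak sense instead.
\item The positivity of $v$ on $K$ was used only in \eqref{eq:mass}. It can be dropped when $v$ is a weak supersolution in all of $\Omega_T$. In that case $\mu_\eps$ is defined in $\Omega_T$, and we obtain \eqref{eq:mass} by taking $\psi=\varphi$ and integrating over $\Omega_T$.
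\end{enumerate}
\end{remark}

\section{General open sets}\label{sec:gen}

The same lemmas give \cite[Theorem 3.2]{AL}, including the assertion that $v$ may vanish on cylindrical components of the boundary. We assume that the set is bounded from below in time. This covers all bounded sets, and Remark \ref{rem:ex} shows that the assumption cannot be omitted.

\begin{theorem}\label{thm:gen}
Let $E\subset\R^n\times(0,\infty)$ be open. Let $u:\overline E\to[0,\infty)$ be upper semicontinuous and $v:\overline E\to[0,\infty]$ lower semicontinuous. Assume that $u$ is a weak subsolution and $v$ a weak supersolution in $E$, both of finite energy. Let $\Gamma\subset\partial E$ be either empty or a union of finitely many sets, each of which is the boundary of a finite union of space-time cylinders. If $u\le v$ on $\partial E$ and $v>0$ on $\partial E\setminus\Gamma$, then $u\le v$ almost everywhere in $E$.
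\end{theorem}

As before, the inequality holds everywhere if $u$ is continuous and $v$ is regularized.

\begin{proof}
As in the proof of Theorem \ref{thm:main}, $z$ and $w$ tend to zero on $\partial E$, $w(\cdot,t)\in H^1_0(E_t)$ for a.e. $t$, and Lemma \ref{lem:kato} gives
\begin{equation}\label{eq:off}
  \partial_tz\le\Delta w\quad\text{in }\R^{n+1}\setminus\Gamma\,.
\end{equation}
If $\Gamma$ is empty, we conclude by Lemma \ref{lem:int} with $\Omega=\R^n$ and $T$ arbitrary.

In general, given $T$, choose $0=t_0<\dots<t_N=T$ so that the part of $\Gamma$ with $t_i<t<t_{i+1}$ has the form $S_i\times(t_i,t_{i+1})$, where $S_i$ is closed. We show by induction that $z=0$ a.e. for $t<t_i$. This is clear for $i=0$. Assume it for some $i<N$, and write $\tau=t_i$. Since $E_t\subset\R^n\setminus S_i$ for $\tau<t<t_{i+1}$, Lemma \ref{lem:int} in $(\R^n\setminus S_i)\times(\tau,t_{i+1})$ gives the next step, once we verify \eqref{eq:init} at the time $\tau$.

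Let $0\le\psi\in C_0^\infty(\R^n)$ and $\gamma>0$. The set $\Gamma$ is closed, and $z<\gamma$ in a neighborhood of it. By a partition of unity, we can write $\psi=\psi_1+\psi_2$ with $0\le\psi_j\in C_0^\infty(\R^n)$, and find an open interval $J\ni\tau$, so that $z<\gamma$ on $\supp\psi_1\times J$ and $\supp\psi_2\times J$ does not meet $\Gamma$. By \eqref{eq:off}, the function $y(t)=\int z\psi_2\dx$ satisfies $y'\le\int|\nabla w||\nabla\psi_2|\dx$ in $J$. It vanishes for a.e. $t<\tau$. Hence, for a.e. $t\in J$ with $t>\tau$,
\[
  \int_{\R^n}z(x,t)\psi(x)\dx\le\gamma\int_{\R^n}\psi\dx
  +\int_\tau^t\!\!\int_{\R^n}|\nabla w||\nabla\psi_2|\dx\de s\,.
\]
We let $t\downarrow\tau$ and then $\gamma\to0$.
\end{proof}

\begin{remark}\label{rem:ex}
No boundedness assumption is stated in \cite[Theorem 3.2]{AL}, although the finite coverings used there presuppose one. The conclusion can fail if $E$ extends to $t=-\infty$.

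Let $n=1$, $m=3$, and $1/4<\beta<2/7$. For $x>0$ and $t<0$, put $u=x/\sqrt{12|t|}$ and $s=\log(x/|t|^\beta)$. For a smooth positive function $g=g(s)$, a computation gives
\[
  \partial_t(ug)-\partial_x^2(ug)^3
  =\frac u{12|t|}\Big[6g+12\beta g'-6g^3-5(g^3)'-(g^3)''\Big]\,.
\]
In particular, $u$ is a solution. Let $h$ be a nonconstant solution of $h''+(5-4\beta)h'+4h=1$. Since $0<5-4\beta<4$, it oscillates with unbounded amplitude as $s\to-\infty$. Thus there is a bounded open interval $I$ with $h>0$ in $I$ and $h=0$ on $\partial I$. For $g=1-\kappa h$, the bracket equals $3\kappa+O(\kappa^2)$ on $\overline I$. We fix $\kappa>0$ so small that both $g$ and the bracket are positive there.

Let $E=\{x>0,\ t<-1,\ s\in I\}$. Put $v=ug$ for $t\le-2$ and $v=u$ for $t>-2$. The jump at $t=-2$ is upward, so $v$ is a lower semicontinuous weak supersolution in $E$. Both functions have finite energy, because $\int_1^\infty r^{7\beta-3}\de r<\infty$. Moreover, $u=v>0$ on $\partial E$. Nevertheless, $u>v$ in $E\cap\{t<-2\}$.
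\end{remark}

\end{document}
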